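\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CH}{\underline{CH}_{0}}
\newcommand{\CC}{\underline{\underline{C}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
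\DeclareMathOperator{\Nm}{Nm}

\title{A short computation of the homology of the local symbol complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be a reciprocity functor and $C$ a smooth complete curve over an algebraically closed field $k$. Gazaki proved, under two assumptions, that the local symbol complex of $\M$ on $C$ has homology $T(\M,\CH(C)^{0})(k)$. We give a shorter proof. Both groups are quotients of $\M(k)\otimes\Pic^{0}(C)$, and we compare their relations by taking a general hyperplane section of a product of two curves. The comparison holds for every $\M$, and each assumption is then used once.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and $\M$ a reciprocity functor over $k$ in the sense of F.~Ivorra and K.~R\"ulling \cite{IR}. Such a functor carries local symbols, which generalize those of Rosenlicht and Serre \cite{Ser}. On a smooth complete connected curve $C$ over $k$ the symbols add up to zero, and so they form a complex
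\[(\CC)\qquad(\M\otimes^{M}\G_{m})(\eta_{C})\longrightarrow\bigoplus_{P\in C}\M(k)\stackrel{\sum}{\longrightarrow}\M(k),\]
in which $\otimes^{M}$ is the Mackey product. Write $H(\CC)$ for the homology in the middle, and $J=\CH(C)^{0}$ for the Jacobian of $C$ regarded as a reciprocity functor. E.~Gazaki expressed $H(\CC)$ through the $K$-group $T$ of \cite{IR}. The purpose of this note is to give a simpler proof of her theorem.

\begin{thm}[{\cite[Theorem 1.1]{Gaz}}]\label{main}
Suppose that Assumptions \ref{AS1} and \ref{AS2} hold. Then $(a_{P})_{P}\mapsto\sum_{P}a_{P}\otimes([P]-[P_{0}])$ induces an isomorphism
\[H(\CC)\stackrel{\simeq}{\longrightarrow}T(\M,J)(k),\]
which is independent of the point $P_{0}\in C$.
\end{thm}

The two assumptions are those of \cite{Gaz}. The first asks that certain local symbols on $C$ vanish. The second asks that $T(\M,J)(k)$ agree with an explicit quotient $K^{geo}(k;\M,J)$ of $\M(k)\otimes J(k)$. In Section 3 we deduce Theorem \ref{main} in a few lines from the following statement, which needs neither of them.

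\begin{thm}\label{uncond}
For every reciprocity functor $\M$, the group $H(\CC)$ is the quotient of $K^{geo}(k;\M,J)$ by the elements $\sum_{P\in C}(g;f)_{P}\otimes[P]$ with $g\in\M(\eta_{C})$ and $f\in k(C)^{\times}$.
\end{thm}

The proofs use only the formal properties recalled in Section 2, weak approximation and Bertini's theorem. In Section 4 we recover the two families of examples of \cite{Gaz} without having to verify the assumptions. We do not treat the variant over non-closed fields in \cite[\S5]{Gaz}.

Theorem \ref{main} has its origin in the work of M.~Somekawa \cite{Som} and R.~Akhtar \cite{Ak} on $\G_{m}$, and of T.~Hiranouchi \cite{Hir} on $\G_{a}$. The only proof of the general case known to us is Gazaki's, which constructs a map in each direction. One map is shown to be well defined by a three-case computation with the explicit formula for the local symbol. The other is defined through a base point and tested against each type of relation, and the two composites are then computed. We replace these steps by one equality between subgroups of $\M(k)\otimes J(k)$, Proposition \ref{key}. This equality also disposes of the finite coverings of $C$ that enter the Mackey product. In \cite[Proposition 3.4]{Gaz} they are left as an analogous case, although the analogous computation uses the first assumption on the covering curve. Here that assumption is needed only on $C$, where it is stated.

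Several ingredients are borrowed. The sums in Definition \ref{bracket} are the Weil relations of \cite{Som}. Applying reciprocity to the class of the diagonal, and pulling back along a correspondence, are both done in \cite{Gaz}, following \cite{Ak,Hir}. Comparing two groups as quotients of a common one is the approach of B.~Kahn and T.~Yamazaki \cite{KY}. Choosing a projection that embeds a given finite subscheme is familiar from Gabber's presentation lemma \cite[\S3]{CHK}. What we add is the observation that a correspondence in general position makes both comparisons of relations at once.

\begin{notation}
A \emph{curve} is smooth, complete and connected over $k$, and its \emph{points} are its closed points. A curve $D$ has generic point $\eta_{D}$. For $Q\in D$ and $n\geq1$ we let $U_{Q}^{(n)}\subset k(D)^{\times}$ be the group of functions $f$ with $\ord_{Q}(f-1)\geq n$. Results of \cite{Gaz} and \cite{RY} are numbered as in the arXiv versions.
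\end{notation}

\section{Review of Definitions}

\subsection{Reciprocity functors and local symbols}
We take the following facts from \cite[\S1]{IR}; see also \cite[Ch.~III, \S1]{Ser}. Let $D$ be a curve. A section $g\in\M(\eta_{D})$ is regular outside a finite set $S\subset D$, and has a specialization $s_{Q}(g)\in\M(k)$ at each $Q\notin S$. An element $a\in\M(k)$ gives a constant section, which is regular with specialization $a$ everywhere.

For every such $S$, the section $g$ has a \emph{modulus} with support $S$. This is an effective divisor $\mathfrak{m}=\sum_{Q\in S}n_{Q}Q$ such that $\sum_{Q\notin S}\ord_{Q}(f)s_{Q}(g)=0$ whenever $f\equiv1\bmod\mathfrak{m}$, that is, whenever $f\in U_{Q}^{(n_{Q})}$ for all $Q\in S$. Any larger divisor is again a modulus. The \emph{local symbols} are biadditive maps $(\,\cdot\,;\,\cdot\,)_{Q}:\M(\eta_{D})\times k(D)^{\times}\to\M(k)$. For $g$, $S$ and $\mathfrak{m}$ as above they satisfy:
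\begin{enumerate}
\item[(S1)] $(g;f)_{Q}=0$ if $Q\in S$ and $f\in U_{Q}^{(n_{Q})}$;
\item[(S2)] $(g;f)_{Q}=\ord_{Q}(f)s_{Q}(g)$ if $Q\notin S$;
\item[(S3)] $\sum_{Q\in D}(g;f)_{Q}=0$.
\end{enumerate}
The symbols are \emph{unique}: by weak approximation, a family of homomorphisms $k(D)^{\times}\to\M(k)$ that satisfies (S1)--(S3) for $g$, with some choice of $S$ and of the $n_{Q}$, is the family $(g;\,\cdot\,)_{Q}$.

A finite morphism of curves $\lambda:E\to D$ gives a pull-back $\lambda^{*}$ and a trace $\lambda_{*}$ on sections, and $\lambda^{*}g$ is regular outside $\lambda^{-1}(S)$. For $g'\in\M(\eta_{E})$ and $f'\in k(E)^{\times}$ one has the projection formulas \cite[Proposition 1.5.5]{IR}
\begin{equation}\label{proj}
\sum_{\lambda(x)=Q}(g';\lambda^{*}f)_{x}=(\lambda_{*}g';f)_{Q},\qquad
\sum_{\lambda(x)=Q}(\lambda^{*}g;f')_{x}=(g;\Nm f')_{Q}.
\end{equation}
If $e_{x}$ is the ramification index of $\lambda$ at $x$, it follows that
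\begin{equation}\label{pull}
(\lambda^{*}g;\lambda^{*}f)_{x}=e_{x}\,(g;f)_{\lambda(x)}.
\end{equation}
Indeed, take $f'$ close to $\lambda^{*}f$ at $x$ and close to $1$ at the other points of the fibre. The norm is the product of the local norms, so $\Nm f'$ is close to $f^{e_{x}}$ at $\lambda(x)$. Since symbols are locally constant in the second variable, the second formula in \eqref{proj} becomes \eqref{pull}.

\subsection{$K$-groups of reciprocity functors}\label{Kgroups}
To reciprocity functors $\M$ and $\N$, Ivorra and R\"ulling attach a reciprocity functor $T(\M,\N)$ and a biadditive map $\otimes:\M\times\N\to T(\M,\N)$ \cite[4.2.4]{IR}. The construction commutes with direct sums \cite[4.2.5]{IR}. If $g$ and $h$ are regular at $Q$, then so is $g\otimes h$, and $s_{Q}(g\otimes h)=s_{Q}(g)\otimes s_{Q}(h)$. For a constant $c\in\N(k)$, uniqueness of symbols therefore gives
\begin{equation}\label{const}
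(g\otimes c;f)_{Q}=(g;f)_{Q}\otimes c\quad\text{in }T(\M,\N)(k).
\end{equation}
The same holds with several constant factors in place of $c$.

The \emph{geometric $K$-group} $K^{geo}(k;\M,\N)$ is the quotient of $\M(k)\otimes_{\Z}\N(k)$ by the elements
\begin{equation}\label{geo}
\sum_{Q\in D\setminus|\mathfrak{m}|}\ord_{Q}(f)\,s_{Q}(g)\otimes s_{Q}(h).
\end{equation}
Here $D$ is any curve, $\mathfrak{m}$ is a common modulus of $g\in\M(\eta_{D})$ and $h\in\N(\eta_{D})$, and $f\equiv1\bmod\mathfrak{m}$. As $k$ has no proper finite extension, the construction of $T$ provides a natural surjection $K^{geo}(k;\M,\N)\to T(\M,\N)(k)$.

\subsection{The functor $\CH(C)$}
We have $\CH(C)(k)=\Pic(C)$. For a curve $D$, every element of $\CH(C)(\eta_{D})=\Pic(C_{k(D)})$ comes from a class $h\in\Pic(D\times C)$. It is regular everywhere, has modulus $0$, and its specialization at $Q$ is
\[h_{Q}:=h|_{\{Q\}\times C}\in\Pic(C).\]
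The degree of $h_{Q}$ does not depend on $Q$, and $J\subset\CH(C)$ is the subfunctor of classes of degree zero. A point of $C$ gives a splitting $\CH(C)\simeq J\oplus\Z$, so $T(\M,J)$ is a direct summand of $T(\M,\CH(C))$.

\section{The homology of the complex}

Identify $\bigoplus_{P\in C}\M(k)$ with $\M(k)\otimes\Div(C)$. By definition, the Mackey product $(\M\otimes^{M}\G_{m})(\eta_{C})$ is generated by the tensors $g\otimes f$, where $\mu:D\to C$ is a finite morphism of curves, $g\in\M(\eta_{D})$ and $f\in k(D)^{\times}$. The first map of $(\CC)$ is
\begin{equation}\label{boundary}
g\otimes f\longmapsto\sum_{Q\in D}(g;f)_{Q}\otimes[\mu(Q)].
\end{equation}
We work in the group
\[V=\M(k)\otimes J(k)=\ker\bigl(1\otimes\deg:\M(k)\otimes\Pic(C)\to\M(k)\bigr).\]

\begin{defn}\label{bracket}
For a curve $D$ and elements $g\in\M(\eta_{D})$, $h\in\Pic(D\times C)$, $f\in k(D)^{\times}$, put
\[\langle g,h,f\rangle=\sum_{Q\in D}(g;f)_{Q}\otimes h_{Q}.\]
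This bracket is a homomorphism in each variable, and it lies in $V$ by (S3). We consider four subgroups of $V$:
\begin{itemize}
\item $W$, generated by all brackets;
\item $B$, generated by those in which $h$ is the graph $\Gamma_{\mu}$ of a finite morphism $\mu:D\to C$;
\item $B_{0}$, generated by those in which $D=C$ and $h$ is the diagonal $\Delta$;
\item $R$, generated by those in which $f\equiv1$ modulo some modulus of $g$.
\end{itemize}
\end{defn}

In this language the definitions of $H(\CC)$ and $K^{geo}$ read as follows.

\begin{lem}\label{pres}
$H(\CC)=V/B$ and $K^{geo}(k;\M,J)=V/R$.
\end{lem}

\begin{proof}
The group $H(\CC)$ is $\M(k)\otimes\Div^{0}(C)$ modulo the elements \eqref{boundary}. Those with $\mu=\mathrm{id}$ and $g=a$ constant are the elements $a\otimes\dv(f)$, and dividing by them leaves $V$. The class of \eqref{boundary} in $V$ is $\langle g,\Gamma_{\mu},f\rangle$.

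By (S1) and (S2), the elements \eqref{geo} for $\N=J$ are the generators of $R$ with $\deg h_{Q}=0$. Every generator of $R$ can be written in this way, because by (S3) a bracket does not change when a multiple of $D\times\{P_{0}\}$ is added to $h$.
\end{proof}

\begin{prop}\label{key}
For every reciprocity functor $\M$ we have $B=W=B_{0}+R$.
\end{prop}

\begin{proof}
We must show that any bracket $\langle g,h,f\rangle$, on any curve $D$, lies both in $B$ and in $B_{0}+R$. Every class in $\Pic(D\times C)$ is a difference of very ample classes, so we may assume that $h$ is very ample. Let $S\subset D$ be a finite set outside which $g$ is regular.

Take a general member $E$ of $|h|$. By Bertini's theorem it is a smooth connected curve \cite[Lemma V.1.2]{Har}. Being ample, it meets every fibre of both projections of $D\times C$, so the induced maps $\lambda:E\to D$ and $\mu:E\to C$ are finite. Put $g'=\lambda^{*}g$ and $f'=\lambda^{*}f$. Since $h_{Q}=\sum_{\lambda(x)=Q}e_{x}[\mu(x)]$, formula \eqref{pull} gives
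\[\langle g,h,f\rangle=\sum_{x\in E}(g';f')_{x}\otimes[\mu(x)]=\langle g',\Gamma_{\mu},f'\rangle\in B.\]

Next, $\mu$ is injective on $S'=\lambda^{-1}(S)$ and unramified at each point of $S'$. Otherwise $E$ would contain $Z\times\{P\}$ for some $P\in C$ and one of the finitely many subschemes $Z\subset D$ of length two supported in $S$. As $h$ is very ample, containing $Z\times\{P\}$ is a condition of codimension two in $|h|$. The point $P$ moves in one parameter only, so a general $E$ contains no such subscheme.

Thus $\mu$ identifies the completions of $k(E)$ at the points of $S'$ with the completions of $k(C)$ at pairwise distinct points. Let $\mathfrak{m}$ be a modulus of $g'$ with support $S'$. By weak approximation on $C$ there is $u\in k(C)^{\times}$ with $f'/\mu^{*}u\equiv1\bmod\mathfrak{m}$. The first formula in \eqref{proj} gives $\langle g',\Gamma_{\mu},\mu^{*}u\rangle=\langle\mu_{*}g',\Delta,u\rangle$, and hence
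\[\langle g',\Gamma_{\mu},f'\rangle=\langle\mu_{*}g',\Delta,u\rangle+\langle g',\Gamma_{\mu},f'/\mu^{*}u\rangle\in B_{0}+R.\qedhere\]
\end{proof}

Lemma \ref{pres} and Proposition \ref{key} give $H(\CC)=V/(B_{0}+R)$, which is Theorem \ref{uncond}. We now state the hypotheses of Theorem \ref{main}; they are Assumptions 3.3 and 3.10 of \cite{Gaz}.

\begin{ass}\label{AS1}
If $P\in C$ and $h\in\CH(C)(\eta_{C})$ satisfy $s_{P}(h)=0$, then $(g\otimes h;f)_{P}=0$ in $T(\M,\CH(C))(k)$ for all $g\in\M(\eta_{C})$ and $f\in k(C)^{\times}$.
\end{ass}

\begin{ass}\label{AS2}
The surjection $K^{geo}(k;\M,J)\to T(\M,J)(k)$ is bijective.
\end{ass}

\begin{proof}[Proof of Theorem \ref{main}]
The natural map $\pi:\M(k)\otimes\Pic(C)\to T(\M,\CH(C))(k)$ sends $V$ onto the summand $T(\M,J)(k)$. By Assumption \ref{AS2}, its kernel on $V$ is $R$. For $P\in C$ the section $\Delta-[P]\in\CH(C)(\eta_{C})$ specializes to zero at $P$. Assumption \ref{AS1} and \eqref{const} therefore give
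\[(g\otimes\Delta;f)_{P}=(g\otimes[P];f)_{P}=\pi\bigl((g;f)_{P}\otimes[P]\bigr)\]
for $g\in\M(\eta_{C})$ and $f\in k(C)^{\times}$. Summing over $P$ and using (S3), we find $\pi\langle g,\Delta,f\rangle=0$. Hence $B_{0}\subset R$, and
\[H(\CC)=V/(B_{0}+R)=V/R\simeq T(\M,J)(k).\]
The class of $(a_{P})_{P}$ goes to $\sum_{P}a_{P}\otimes[P]$. As $\sum_{P}a_{P}=0$, this equals $\sum_{P}a_{P}\otimes([P]-[P_{0}])$ for every $P_{0}$.
\end{proof}

\begin{rem}\label{nec}
Assumption \ref{AS1} holds if and only if the map of Theorem \ref{main} is well defined, that is, if and only if $\pi(B)=0$. Indeed, $\pi(R)=0$ always, and the assumption gives $\pi(B_{0})=0$. Conversely, suppose that $\pi(B)=0$. Then $\pi(W)=0$, so the homomorphisms $f\mapsto\pi((g;f)_{Q}\otimes h_{Q})$ satisfy (S1)--(S3) for the section $g\otimes h$. By uniqueness they are its local symbols, which therefore vanish wherever $h_{Q}=0$.
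\end{rem}

\section{Examples}

The results quoted in this section play no part in the proofs above.

\subsection{Homotopy invariant Nisnevich sheaves with transfers}
Let $\F_{1},\dots,\F_{n}$ be such sheaves over $k$, and let $\otimes_{\mathrm{HI}}$ be the tensor product of their category. As in \cite{Gaz}, we use the canonical isomorphisms
\[T(\F_{1},\dots,\F_{n})\simeq\F_{1}\otimes_{\mathrm{HI}}\dots\otimes_{\mathrm{HI}}\F_{n},\qquad
K(k;\F_{1},\dots,\F_{n})\simeq(\F_{1}\otimes_{\mathrm{HI}}\dots\otimes_{\mathrm{HI}}\F_{n})(k).\]
The first is \cite[Theorem 5.1.8]{IR} and the second is the main theorem of \cite{KY}. The group $K$ is that of \cite[Definition 5.1]{KY}; for semi-abelian varieties it is Somekawa's group.

\begin{cor}[{\cite[Theorem 1.2]{Gaz}}]
For $\M=T(\F_{1},\dots,\F_{r})$ we have
\[H(\CC)\simeq T(\F_{1},\dots,\F_{r},J)(k)\simeq K(k;\F_{1},\dots,\F_{r},J).\]
\end{cor}

\begin{proof}
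Identify $\M$ with $\F=\F_{1}\otimes_{\mathrm{HI}}\dots\otimes_{\mathrm{HI}}\F_{r}$. The local symbols of $\F$ constructed in \cite[\S4]{KY} satisfy (S1)--(S3), so they agree with ours. Sections of $J$ are regular everywhere, so the relations defining $K(k;\F,J)$ are exactly the brackets. By Proposition \ref{key},
\[H(\CC)=V/W=K(k;\F,J)\simeq(\F_{1}\otimes_{\mathrm{HI}}\dots\otimes_{\mathrm{HI}}\F_{r}\otimes_{\mathrm{HI}}J)(k).\]
Now apply the two isomorphisms above to $\F_{1},\dots,\F_{r},J$.
\end{proof}

\subsection{The additive group}
This case follows directly from the classical existence of differentials with prescribed residues, a fact also used in \cite{RY} and \cite{Gaz}.

\begin{prop}[{\cite[Corollary 1.3]{Gaz}}]\label{Ga}
If $\M=T(\G_{a},\M_{1},\dots,\M_{r})$ for reciprocity functors $\M_{i}$ and $r\geq0$, then $H(\CC)=0$.
\end{prop}

\begin{proof}
The group $\M(k)\otimes\Div^{0}(C)$ is generated by the elements $(a\otimes c)\otimes([P]-[P'])$, where $a\in k$, $c=c_{1}\otimes\dots\otimes c_{r}$ with $c_{i}\in\M_{i}(k)$, and $P\neq P'$. By Riemann--Roch and the residue theorem there is a differential $\omega$ on $C$, regular outside $\{P,P'\}$, with residues $a$ at $P$ and $-a$ at $P'$. Write $\omega=g\,df/f$. The local symbol of $\G_{a}$ is $(g;f)_{Q}=\Res_{Q}(g\,df/f)$ \cite[Ch.~III, \S1]{Ser}. By \eqref{const} we get $(g\otimes c;f)_{Q}=\Res_{Q}(\omega)\otimes c$, so our generator is in the image of \eqref{boundary}.
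\end{proof}

\begin{rem}
In \cite{Gaz}, Proposition \ref{Ga} is deduced from Theorem \ref{main} and the vanishing of $T(\G_{a},J,\dots)(k)$ asserted in \cite[Theorem 1.1]{RY}. We avoided that route because of the following example in characteristic zero.

Let $k=\mathbb{C}$, and let $C=J$ come from an elliptic curve $C_{0}$ over $\Q$ with invariant differential $\omega\neq0$. Consider the pairing $\G_{a}\times J\to\Omega^{1}_{-/\Z}$ given by $(a,h)\mapsto a\,h^{*}\omega$. It is biadditive and compatible with pull-backs. It satisfies the projection formulas, since traces are sums of conjugates. It also satisfies the remaining condition (L3) in the universal property of $T$ \cite[4.2.4]{IR}: if the symbol of $a$ at $Q$ kills $U_{Q}^{(n)}$, then so does that of $a\,h^{*}\omega$. Indeed, in that case $\ord_{Q}(a)\geq1-n$. For $f\in U_{Q}^{(n)}$ the absolute form $a\,h^{*}\omega\wedge df/f$ is then regular at $Q$, and its residue is, up to sign, $(a\,h^{*}\omega;f)_{Q}$. This applies to curves over any finitely generated extension of $\mathbb{C}$.

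We obtain a map $T(\G_{a},J)(\mathbb{C})\to\Omega^{1}_{\mathbb{C}/\Z}$, and it is nonzero on $1\otimes h$ for $h\in C_{0}(\mathbb{C})\setminus C_{0}(\overline{\Q})$. So the vanishing fails here. (The fourth case of the proof in \cite[\S3]{RY} writes a unit as $v^{p}w$ with $w$ a principal unit, which requires $p>0$.) Since $H(\CC)=0$, Remark \ref{nec} shows that Assumption \ref{AS1} fails too. In particular, the conclusion of Theorem \ref{main} does not hold for all $\M$.
\end{rem}

\end{document}
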